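\documentclass[11pt]{amsart}
\usepackage{amssymb}

\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bF{{\mathbb F}}
\def\bG{{\mathbb G}}
\def\bP{{\mathbb P}}
\def\bQ{{\mathbb Q}}
\def\bR{{\mathbb R}}
\def\bZ{{\mathbb Z}}
\def\cE{{\mathcal E}}
\def\cI{{\mathcal I}}
\def\cP{{\mathcal P}}
\def\cY{{\mathcal Y}}
\def\ord{\operatorname{ord}}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\Fr{\operatorname{Fr}}
\def\Gal{\operatorname{Gal}}
\def\Hom{\operatorname{Hom}}
\def\vol{\operatorname{vol}}

\newtheorem{thm}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}
\numberwithin{equation}{subsection}

\title{Transfer from $p$-adic to Complex Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
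\maketitle

\section*{Introduction}

Our aim is to transfer identities between $p$-adic integrals to the field of complex numbers. A family of varieties over a number field, equipped with a relative volume form, gives over each local field a function of the parameter, namely the volume of the fiber. Kazhdan \cite{K} has conjectured that there is an algebro-geometric theory of integration underlying these functions for all local fields at once; see also \cite{BK}, \cite{EKP}. Kontsevich and Odesskii \cite[\S1.2]{KO} list local fields, $D$-modules with a cyclic vector, and finite fields as separate settings in which an integral formula can be read. This raises the question whether an identity that is known $p$-adically must hold in the other settings. For the fields $\bF_p((t))$ it is answered by the transfer principle of Cluckers and Loeser \cite{CL}. That principle and its successors, surveyed in \cite{C}, compare local fields with the same residue field. To our knowledge, no general principle has been available for archimedean fields.

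We answer the question for convergent integrals of volume forms. The main result concerns an isomorphism between the bundles of holomorphic top forms of two smooth projective families. If it preserves the $p$-adic integrals $\int|\omega|_p$ for all large $p$, then it preserves the complex integrals $\int|\omega\wedge\bar\omega|$ up to one constant, and it preserves the Picard-Fuchs equations (Theorem~\ref{hodge}). For families of Calabi-Yau varieties, this says that the $p$-adic volumes determine the complex volume up to a constant. A constant is unavoidable, since doubling a form changes no $p$-adic volume with $p$ odd. An identity involving a single form on each side always transfers up to a bounded factor, and it transfers up to a constant under a rigidity condition (Theorem~\ref{main}). For exponential integrals over tori, of Kloosterman type, the identity transfers exactly, and an identity over finite fields already gives it up to a constant (Theorem~\ref{tori}, Corollary~\ref{exp}). Section~\ref{sec:ex} shows that rigidity cannot be omitted, that transfer to $\bR$ is false, and that transfer from $\bC$ to $\bQ_p$ is false.

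An identity that is proved by an algebraic change of variables holds over every local field for trivial reasons. We assume nothing about the origin of the $p$-adic identity, and we do not produce a correspondence between the two families. Nor do we construct the theory envisaged in \cite{K}.

The paper begins with the definitions and a review of the Hodge theory that we need. The proof then has two independent parts. Volumes at points of good reduction determine the bundle of top forms with its metric (Section~\ref{sec:good}). Volumes near the boundary of the parameter space determine the growth of the given section of that bundle (Section~\ref{sec:bd}). Rigidity means that a section is determined by its growth.

The closest earlier work is that of Batyrev \cite{Ba}, Wang \cite{W} and Ito \cite{I}, who recover Betti and Hodge numbers from $p$-adic volumes. Sections~\ref{sec:vhs} and~\ref{sec:good} extend their method to polarized variations of Hodge structure. Chi \cite{Chi} and Lee \cite{L} show that $p$-adic norms determine the image of the canonical map, hence the variety up to birational equivalence when that map is birational; we use their equimeasurability theorem. In the opposite direction, non-archimedean integrals are obtained as limits of complex ones in \cite{BJ}, \cite{DHL}.

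\section{Algebraic measures}

\subsection{Conventions}
Fix a number field $k\subset\bC$. Varieties are quasi-projective and geometrically integral over $k$. A statement holds \emph{for large $p$} if it holds for every sufficiently large prime $p$ and every embedding $k\to\bQ_p$. Such a statement survives a finite extension of $k$.

Let $F$ be $\bQ_p$, $\bR$ or $\bC$. We use the usual absolute values on $\bQ_p$ and $\bR$, and we put $|z|_\bC=z\bar z$. We give $\bZ_p$ volume $1$ and use Lebesgue measure on $\bR$ and $\bC$. A rational top form $\Omega$ on a variety $X$ defines a measure $|\Omega|_F$ on the smooth locus of $X(F)$. Proper subvarieties have measure zero, so this measure is a birational invariant. The subscript $\bQ_p$ is shortened to $p$. Normal crossings divisors are always simple.

\subsection{}
An \emph{algebraic measure} on a variety $Y$ is a triple $\mu=(X,\Omega,\rho)$, where $X$ is a variety, $\Omega$ is a nonzero rational top form on $X$, and $\rho:X\dashrightarrow Y$ is a dominant rational map. We impose a convergence condition: on smooth projective models for which $\rho$ is a morphism, no pole of $\Omega$ dominates $Y$. This does not depend on the models. The realization of $\mu$ over $F$ is the measure
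\[
\mu_F=\rho_*|\Omega|_F
\]
on $Y(F)$. We freely replace $X$ and $Y$ by birational varieties.

\subsection{Good position}\label{pos}
By resolution of singularities and generic smoothness, we may arrange the following. The variety $Y$ is smooth and has a nowhere vanishing top form $dy$. The map $\rho$ is a smooth projective morphism $\pi:X\to Y$ of relative dimension $n$, possibly with disconnected fibers. We have $\Omega=\omega\wedge\pi^*dy$, where the relative form $\omega$ has normal crossings divisor $\sum a_iE_i$ with $a_i\ge0$. Each intersection $E_I=\bigcap_{i\in I}E_i$ is empty or smooth over $Y$ of relative dimension $n-|I|$; here $E_\emptyset=X$. We then say that $\mu$ is in \emph{good position}, and we have
\[
\mu_F=V_F\,|dy|_F,\qquad V_F(y)=\int_{X_y(F)}|\omega_y|_F .
\]
The function $V_F$ is continuous. Thus, for two algebraic measures in good position over the same $(Y,dy)$, the equality $\mu_F=\mu'_F$ means that $V_F=V'_F$ at every point of $Y(F)$.

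\section{Variations of Hodge structure}\label{sec:vhs}

\subsection{Geometric variations}
In this section $Y$ is a smooth variety and $\ell$ is a fixed prime. A \emph{geometric variation of weight $w$} is a finite direct sum $H$ of objects $R^j\tau_*\bQ(-r)$, where $\tau:Z\to Y$ is a smooth projective morphism of pure relative dimension and $j+2r=w$. It gives an $\ell$-adic representation $H_\ell$ of the arithmetic fundamental group $\pi_1(Y)$, and a polarizable complex variation of Hodge structure $H_\bC$ on $Y(\bC)$. Morphisms of complex variations are flat $\bC$-linear maps that preserve the Hodge decomposition. By Poincar\'e duality, the dual of a geometric variation is geometric. We rely on two theorems.

\begin{thm}[Deligne]\label{deligne}
\begin{enumerate}
\item A polarizable complex variation on $Y(\bC)$ is a direct sum of variations whose local systems are irreducible \cite[1.13]{D4}.
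\item Let $\tau:Z\to Y$ be smooth and projective and let $\bar Z$ be a smooth projective compactification of $Z$. The monodromy invariants in $H^j(Z_y)$ are the image of $H^j(\bar Z)$ \cite[4.1.1]{D2}.
\item The Gauss-Manin connection is regular, so a flat map between geometric variations is an algebraic map of de Rham bundles over $\bC$ \cite[II.5.9, II.7.9]{D1}.
\end{enumerate}
\end{thm}

\begin{thm}[Faltings \cite{F}, Tsuji \cite{T}]\label{faltings}
Let $W$ be smooth and projective over a finite extension $K$ of $\bQ_\ell$. Then $H^j(W_{\bar K},\bQ_\ell)$ is Hodge-Tate, and there are isomorphisms
\[
\bigl(H^j(W_{\bar K},\bQ_\ell)\otimes\bC_\ell(a)\bigr)^{\Gal(\bar K/K)}\simeq H^{j-a}(W,\Omega^a_W),
\]
functorial in $W$ and compatible with cup products.
\end{thm}

\subsection{From the $\ell$-adic to the complex realization}
Fix a place of $k$ above $\ell$, with completion $K$. For a representation $D$ of $\Gal(\bar k/k)$ that is Hodge-Tate there, put $h(D)=\dim_K(D\otimes\bC_\ell)^{\Gal(\bar K/K)}$. This number is additive in exact sequences of Hodge-Tate representations and is unchanged by finite extensions of $k$. Write $\Gamma=\pi_1(Y_{\bar k})$.

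\begin{lemma}\label{hom}
Let $H,H'$ be geometric variations of the same weight. Then $D=(H_\ell^\vee\otimes H'_\ell)^\Gamma$ is Hodge-Tate, and $h(D)=\dim\Hom(H_\bC,H'_\bC)$.
\end{lemma}

\begin{proof}
We may assume that there is a point $y\in Y(k)$, and that $H^\vee$ and $H'$ are Tate twists of $R^i\tau_{1*}\bQ$ and $R^j\tau_{2*}\bQ$ for families $Z_1,Z_2$. The tensor product has weight zero, so $i+j=2a$ and the total twist is $(a)$. Let $Z=Z_1\times_YZ_2$. By Theorem~\ref{deligne}(2), in either realization the invariants are the image of
\[
H^{2a}(\bar Z)(a)\longrightarrow H^{2a}(Z_y)(a)\longrightarrow H^i(Z_{1,y})\otimes H^j(Z_{2,y})(a),
\]
the second map being the K\"unneth projection. By Theorem~\ref{faltings}, $D$ is Hodge-Tate and $h(D)$ is the rank of the corresponding map on $H^a(\bar Z,\Omega^a)$. That map is defined over $k$, so its rank may be computed over $\bC$. There it is the dimension of the space of flat sections of $H_\bC^\vee\otimes H'_\bC$ of type $(0,0)$.
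\end{proof}

\begin{prop}\label{iso}
Let $H,H'$ be geometric variations of the same weight such that $H_\ell$ and $H'_\ell$ have isomorphic semisimplifications. For any polarizations of $H_\bC$ and $H'_\bC$, there is an isomorphism $H_\bC\to H'_\bC$ that preserves them.
\end{prop}

\begin{proof}
The representations $H_\ell^\vee\otimes H_\ell$, $H_\ell^\vee\otimes H'_\ell$ and $H_\ell'^{\vee}\otimes H'_\ell$ have the same composition factors. They are semisimple under $\Gamma$ by Theorem~\ref{deligne}(1), so their composition series split over $\Gamma$. Hence their $\Gamma$-invariants have the same composition factors as Galois representations. By Lemma~\ref{hom}, the three corresponding spaces of morphisms of complex variations have the same dimension.

Write $H_\bC=\bigoplus L_i^{m_i}$ and $H'_\bC=\bigoplus L_i^{m'_i}$, where the $L_i$ are pairwise non-isomorphic variations with irreducible local systems. By Schur's lemma,
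\[
\sum m_i^2=\sum m_im_i'=\sum m_i'^2 .
\]
Thus $\sum(m_i-m_i')^2=0$, and there is an isomorphism $\Phi:H_\bC\to H'_\bC$. Its adjoint $\Phi^*$ for the polarizations is a morphism of variations. The flat endomorphism $\Phi^*\Phi$ is positive definite for the Hodge metric and has constant eigenvalues. So $(\Phi^*\Phi)^{-1/2}$ is a polynomial in $\Phi^*\Phi$, and $\Phi(\Phi^*\Phi)^{-1/2}$ is the required isomorphism.
\end{proof}

\subsection{Top forms}
For $\pi:X\to Y$ smooth and projective of relative dimension $n$, let $\cE(X)=\pi_*K_{X/Y}$. This is the component of type $(n,0)$ in $R^n\pi_*\bC$. Its \emph{Hodge metric} is given by $\|\omega\|^2=\int_{X_y(\bC)}|\omega|_\bC$.

\begin{cor}\label{top}
Let $\pi:X\to Y$ and $\pi':X'\to Y$ be smooth and projective of relative dimensions $n\ge n'$, with $\cE(X)\ne0$. Suppose that there are geometric variations $A,A'$ of weight $n$, without component of type $(n,0)$, such that $R^n\pi_*\bQ_\ell\oplus A_\ell$ and $R^n\pi'_*\bQ_\ell\oplus A'_\ell$ have isomorphic semisimplifications. Then $n=n'$, and there is an algebraic isomorphism $\cE(X)_\bC\to\cE(X')_\bC$ that preserves the Hodge metrics.
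\end{cor}

\begin{proof}
By Proposition~\ref{iso}, $R^n\pi'_*\bC$ has a nonzero component of type $(n,0)$, so $n'=n$. Top forms are primitive. The Lefschetz decomposition therefore gives polarizations that restrict to the Hodge metrics on $\cE(X)$ and $\cE(X')$. Apply Proposition~\ref{iso} with these, restrict to type $(n,0)$, and use Theorem~\ref{deligne}(3).
\end{proof}

\subsection{Traces of Frobenius}
Finitely many geometric variations spread out to a smooth model $\cY$ of $Y$ over a localization of the ring of integers of $k$. For large $p$ and $\bar y\in\cY(\bF_p)$, let $\Fr_{\bar y}$ be the geometric Frobenius.

\begin{lemma}\label{cheb}
Let $H_a$ be finitely many geometric variations, let $n_a\in\bZ$, and fix $\epsilon=\pm1$. Suppose that $\sum_an_a\tr(\Fr_{\bar y}^\epsilon\mid H_{a,\ell})=0$ for large $p$ and all $\bar y\in\cY(\bF_p)$. Then for each $w$, the sum of the $n_a[H_{a,\ell}]$ with $H_a$ of weight $w$ is zero in the Grothendieck group of representations of $\pi_1(Y)$.
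\end{lemma}

\begin{proof}
Let $G$ be a finite quotient of $\pi_1(\cY)$. Hilbert's irreducibility theorem gives a closed point $y\in Y$ such that $\Gal(\bar k/k(y))\to G$ is onto. By Chebotarev's theorem, each class of $G$ is the Frobenius class of infinitely many primes of $k(y)$ of degree one over $\bQ$. The conjugates of the elements in the hypothesis are thus dense in $\pi_1(\cY)$. Hence the virtual character vanishes, and $\sum n_a[H_{a,\ell}]=0$. Variations of different weights have no common composition factor, since in weight $w$ the eigenvalues of $\Fr_{\bar y}$ have modulus $p^{w/2}$ \cite{D3}.
\end{proof}

\section{Volumes at points of good reduction}\label{sec:good}

\subsection{}
Let $\mu$ be in good position, and spread out the data of \ref{pos} over $\cY$. Put $P_a(x)=1+x+\cdots+x^a$. The following is a form of Denef's formula \cite{De}.

\begin{lemma}\label{denef}
For large $p$, let $y\in\cY(\bZ_p)$ have reduction $\bar y$, and put $x=1/p$. Then
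\[
V_p(y)=\sum_I\ \prod_{i\in I}x\Bigl(\frac{x^{a_i}}{P_{a_i}(x)}-1\Bigr)\cdot\sum_j(-1)^j\tr\bigl(\Fr_{\bar y}^{-1}\mid H^j(E_{I,\bar y})\bigr).
\]
\end{lemma}

\begin{proof}
Consider an $\bF_p$-point of $X_{\bar y}$, and let $J$ be the set of $i$ such that it lies on $E_i$. Its residue disc is $(p\bZ_p)^n$, with coordinates in which $|\omega|_p=\prod_{i\in J}|z_i|_p^{a_i}|dz|_p$. Since $\int_{p\bZ_p}|z|_p^a|dz|_p=x^{a+1}/P_a(x)$, the disc has volume
\[
x^n\prod_{i\in J}\frac{x^{a_i}}{P_{a_i}(x)}=x^n\sum_{I\subset J}\prod_{i\in I}\Bigl(\frac{x^{a_i}}{P_{a_i}(x)}-1\Bigr).
\]
Sum over the points. By the trace formula and Poincar\'e duality, $x^{n-|I|}\#E_{I,\bar y}(\bF_p)$ is the alternating trace of $\Fr_{\bar y}^{-1}$ on the cohomology of $E_{I,\bar y}$.
\end{proof}

\subsection{}
The zeros of $\omega$ contribute only positive powers of $x$. These correspond to Tate twists, which do not affect top forms.

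\begin{prop}\label{theta}
Let $\mu=(X,\Omega,\rho)$ and $\mu'=(X',\Omega',\rho')$ be algebraic measures on $Y$ with $\mu_p=\mu'_p$ for large $p$. Then $\dim X=\dim X'$, and there is a rational top form $\Theta$ on $X_\bC$ such that $\rho_*|\Theta|_\bC=\mu'_\bC$.
\end{prop}

\begin{proof}
Put both measures in good position, and let $w=\max(n,n')$. Let $Q$ be the product of all the $P_{a_i}$ and $P_{a'_j}$, so that $Q(0)=1$. Multiply the equality $V_p(y)=V'_p(y)$ by $Q(x)$ and apply Lemma~\ref{denef}. The coefficient of each alternating trace becomes an element of $\bZ[x]$, independent of $p$. Its constant term is $1$ for $I=\emptyset$ and $0$ otherwise.

Now $\Fr_{\bar y}^{-1}$ acts on $\bQ_\ell(-r)$ by $x^r$, and every $\bar y$ lifts to $\cY(\bZ_p)$. So Lemma~\ref{cheb} applies. After moving negative terms across, its conclusion in weight $w$ reads
\[
[R^w\pi_*\bQ_\ell]+[A_\ell]=[R^w\pi'_*\bQ_\ell]+[A'_\ell],
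\]
where $A$ and $A'$ are sums of variations $R^j\tau_*\bQ(-r)$ with $r\ge1$. Their Hodge types $(a,b)$ all have $b\ge1$. Corollary~\ref{top} gives $n=n'$ and an algebraic isometry $\Phi:\cE(X)_\bC\to\cE(X')_\bC$. Take $\Theta=\Phi^{-1}(\omega')\wedge\pi^*dy$.
\end{proof}

\section{Volumes near the boundary}\label{sec:bd}

\subsection{A Harnack inequality}
Let $Y$ be smooth and projective with a normal crossings divisor $\Delta$. Near a point of $Y(\bC)$, choose coordinates $t_1,\dots,t_m$ in which $\Delta$ is $t_1\cdots t_r=0$. The \emph{logarithmic metric} is
\[
\sum_{j\le r}|dt_j/t_j|^2+\sum_{j>r}|dt_j|^2 .
\]
We say that $\mu_\bC$ is \emph{moderate} on $(Y,\Delta)$ if, near each point of $Y(\bC)$, its density $v$ with respect to the volume form of this metric is smooth and positive off $\Delta$, and $d\log v$ is bounded in this metric.

We use weak toroidalization \cite[Thm.~1.1]{ADK} in the following form. Let $X\to Y$ be a dominant morphism of projective varieties, and let a proper closed subset of $X$ be given. There are smooth projective modifications of $X$ and $Y$, related by a morphism $\pi$, and normal crossings divisors $B$ and $\Delta$ on them, such that $B$ contains $\pi^{-1}(\Delta)$ and the preimage of the given subset, and $\pi$ is toroidal. In particular, the map
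\begin{equation}\label{log}
T_X(-\log B)\longrightarrow\pi^*T_Y(-\log\Delta)
\end{equation}
is onto.

\begin{lemma}\label{harnack}
Given algebraic measures $\mu,\mu'$ on a variety, there is a smooth projective model $Y$ of it, with a normal crossings divisor $\Delta$, on which $\mu_\bC$ and $\mu'_\bC$ are both moderate.
\end{lemma}

\begin{proof}
First toroidalize $\mu$, with $B$ containing the zeros and poles of $\Omega$. By (\ref{log}), $\pi$ and its restrictions to the strata of $B$ are smooth over $Y\setminus\Delta$. The convergence condition then shows that $\Omega$ has no poles there. Hence $v$ is smooth and positive off $\Delta$.

Let $\xi$ be a $C^\infty$ section of $T_Y(-\log\Delta)$ on $Y(\bC)$. Lift it by (\ref{log}) to a $C^\infty$ section $\tilde\xi$ of $T_X(-\log B)$, and regard both as real vector fields. Locally $\Omega$ is a unit times $\prod z_i^{e_i}\,dz$, where the $z_i$ that occur are equations of components of $B$. So the divergence of $\tilde\xi$ with respect to $|\Omega|_\bC$ is bounded on $X(\bC)\setminus B$, by $C$ say. The two flows are compatible with $\pi$. Therefore the flow $\phi_s$ of $\xi$ satisfies
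\[
e^{-C|s|}\mu_\bC\le(\phi_s)_*\mu_\bC\le e^{C|s|}\mu_\bC .
\]
Differentiating at $s=0$, we see that the divergence of $\xi$ with respect to $\mu_\bC$ is bounded. Take $\xi$ equal near a given point to a constant multiple of $t_j\partial/\partial t_j$ with $j\le r$, or of $\partial/\partial t_j$ with $j>r$. The divergence is then $\xi\log v$, so $\mu_\bC$ is moderate.

Moderation persists on a higher model whose boundary contains the preimage of $\Delta$ and the exceptional locus. Indeed, the projection is locally Lipschitz for the logarithmic metrics, and its logarithmic Jacobian is a unit times a monomial. It remains to choose a model dominating those obtained for $\mu$ and for $\mu'$.
\end{proof}

\subsection{Comparison of masses}
By Lemma~\ref{harnack}, the density at a point is comparable to the mass of a box around it. Such masses are estimated by sums that do not depend on the local field.

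\begin{prop}\label{bound}
If $\mu_p=\mu'_p$ for large $p$, then $\mu_\bC\le C\mu'_\bC$ for some constant $C$.
\end{prop}

\begin{proof}
Take $(Y,\Delta)$ from Lemma~\ref{harnack}. By compactness, it suffices to bound the ratio $v/v'$ of the densities near a given point $y\in Y(\bC)$. Choose a smooth projective model $\pi:X\to Y$ with a normal crossings divisor $B$ containing $\pi^{-1}(\Delta)$ and the support of $\dv\Omega$. Let $B_i$ be its geometric components. Choose algebraic local coordinates $t_1,\dots,t_m$ centered at $y$, as above. For each $B_i$ meeting $\pi^{-1}(y)$, put
\[
e_i=\ord_{B_i}\Omega,\qquad m_i=(\ord_{B_i}t_1,\dots,\ord_{B_i}t_r)\in\bZ^r .
\]
Let $\cI$ be the collection of the sets $\{i:x\in B_i\}$ for $x\in\pi^{-1}(y)(\bC)$, and choose a point $x_I$ realizing each $I\in\cI$. Do the same for $\mu'$.

All these data are defined over a finitely generated extension of $k$ in $\bC$. Such a field embeds in $\bQ_p$ for infinitely many $p$ \cite{Ca}. Fix one embedding with $p$ large. For $F=\bC$ or $\bQ_p$ and $z\in F^\times$, put $\ord z=-\log_p|z|_F$. Let $W_F$ be a small closed polydisc around $y$ in $Y(F)$. For $\nu\in\bR^r$ and $a>0$, define
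\[
A_F(\nu,a)=\{u\in W_F:\ |\ord t_j(u)-\nu_j|\le a\ \text{ for } j\le r\}
\]
and
\[
G(\nu,a)=\sum_{I\in\cI}\ \sum_{\substack{\kappa\in\bZ_{\ge0}^I\\ \|\sum\kappa_im_i-\nu\|_\infty\le a}}p^{-\sum\kappa_i(e_i+1)} .
\]
We claim that if $W_F$ is small enough, there are constants $C$ and $b$ such that for all $\nu$ and $a$,
\begin{equation}\label{box}
\mu_F(A_F(\nu,a))\le C\,G(\nu,a+b),\qquad G(\nu,a)\le C\,\mu_F(A_F(\nu,a+b)).
\end{equation}

Let $x\in\pi^{-1}(y)(F)$ and $I=\{i:x\in B_i\}$, so that $I\in\cI$. After rescaling coordinates, $x$ has arbitrarily small neighborhoods which are unit polydiscs, on which each $t_j$ with $j\le r$ and the coefficient of $\Omega$ are units times monomials in the $z_i$, $i\in I$. Consider the part of such a polydisc where $\lfloor\ord z_i\rfloor=\kappa_i$ for all $i\in I$. Uniformly in $\kappa$, its measure lies between two positive multiples of $p^{-\sum\kappa_i(e_i+1)}$, and on it the vector $(\ord t_j)_{j\le r}$ is at bounded distance from $\sum\kappa_im_i$. Since $\pi$ is proper, finitely many of these polydiscs cover $\pi^{-1}(W_F)$ when $W_F$ is small. This gives the first inequality. For the second, use polydiscs around the points $x_I$ that are contained in $\pi^{-1}(W_F)$.

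Choose $W_\bC$ and $W_p$ small enough for both measures. Applying (\ref{box}) twice for $\mu$, then the equality $\mu_p=\mu'_p$, then (\ref{box}) twice for $\mu'$, we get
\[
\mu_\bC(A_\bC(\nu,1))\le C^4\mu'_\bC(A_\bC(\nu,1+4b)).
\]
Let $u\in W_\bC\setminus\Delta$ and $\nu_j=\ord t_j(u)$. For fixed $a\ge1$, the set $A_\bC(\nu,a)$ is a product of annuli and discs containing $u$. In the logarithmic metric its diameter is bounded, and its volume is bounded above and below, independently of $u$. By moderation, the two masses in the last inequality are comparable to $v(u)$ and $v'(u)$. Thus $v/v'$ is bounded on $W_\bC\setminus\Delta$.
\end{proof}

\section{The transfer principle}

\subsection{Rigid measures}
We call $\mu=(X,\Omega,\rho)$ \emph{rigid} if every rational top form $\Theta$ on $X_\bC$ that satisfies $\rho_*|\Theta|_\bC\le C\mu_\bC$ for some $C$ is a constant multiple of $\Omega$.

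For instance, suppose that $\mu$ is in good position and that $\cE(X)$ has rank one. No pole of such a $\Theta$ dominates $Y$, because a meromorphic top form is locally square integrable only where it is holomorphic. So $\Theta=u\Omega$ with $u\in\bC(Y)$. The function $u$ is bounded, hence constant. Thus $\mu$ is rigid.

\begin{thm}[Transfer principle for algebraic measures]\label{main}
Let $\mu=(X,\Omega,\rho)$ and $\mu'=(X',\Omega',\rho')$ be algebraic measures on $Y$ such that $\mu_p=\mu'_p$ for large $p$. Then $\dim X=\dim X'$, and
\[
C^{-1}\mu_\bC\le\mu'_\bC\le C\mu_\bC
\]
for some constant $C$. If $\mu$ is rigid, then $\mu'_\bC=c\,\mu_\bC$ for a constant $c>0$.
\end{thm}

\begin{proof}
The first two assertions follow from Propositions~\ref{theta} and~\ref{bound}. The form $\Theta$ of Proposition~\ref{theta} satisfies $\rho_*|\Theta|_\bC=\mu'_\bC\le C\mu_\bC$. If $\mu$ is rigid, then $\Theta=\lambda\Omega$ with $\lambda\in\bC^\times$, and we take $c=|\lambda|_\bC$.
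\end{proof}

\subsection{Equimeasurability}
To treat all top forms at once, we need the $p$-adic version, due to Chi \cite{Chi} and Lee \cite{L}, of a theorem of Rudin \cite{R}. We include a proof of the case that we use.

\begin{lemma}\label{equi}
A finite measure $\nu$ on $\bQ_p^d$ for which the coordinates $|z_i|_p$ are integrable is determined by the integrals $\int|b\cdot z-a|_p\,d\nu(z)$, for $a\in\bQ_p$ and $b\in\bQ_p^d$.
\end{lemma}

\begin{proof}
Let $\psi$ be an additive character that is trivial on $p\bZ_p$ but not on $\bZ_p$. Let $D=p^{-j}\bZ_p$ with $j\ge0$. Then
\[
\int_D|u-a|_p\,\psi(a)\,|da|_p=-\frac{1}{p+1}\,\psi(u)\,\mathbf 1_D(u).
\]
For $u\notin D$ this is clear. For $u\in D$, translate to $u=0$; then $p\bZ_p$ contributes $1/(p(p+1))$, the units contribute $-1/p$, and the larger shells contribute zero. Put $u=b\cdot z$, integrate against $\nu$, and let $j\to\infty$. This recovers the Fourier transform of $\nu$.
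\end{proof}

\subsection{The main theorem}
For a smooth projective family $X\to S$ of relative dimension $n$, let $M(X)\subset H^n_{\rm dR}(X/S)$ be the smallest subbundle that contains $\cE(X)$ and is stable under the Gauss-Manin connection.

\begin{thm}[Transfer principle for Hodge metrics]\label{hodge}
Let $S$ be a smooth variety, and let $X\to S$ and $X'\to S$ be smooth and projective with geometrically connected fibers. Let $T:\cE(X)\to\cE(X')$ be an isomorphism of nonzero vector bundles, defined over $k$. Suppose that for large $p$,
\[
\int_{X'_s(\bQ_p)}|T\omega|_p=\int_{X_s(\bQ_p)}|\omega|_p
\]
for all $s\in S(\bQ_p)$ and all $\omega\in H^0(X_s,K_{X_s})$. Then $\dim X=\dim X'$, and the following hold.
\begin{enumerate}
\item There is a constant $c>0$ such that for all $s\in S(\bC)$ and all $\omega\in H^0(X_s,K_{X_s})$,
\[
\int_{X'_s(\bC)}|T\omega|_\bC=c\int_{X_s(\bC)}|\omega|_\bC .
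\]
\item $T$ extends to a horizontal isomorphism $M(X)\to M(X')$. In particular, a section $\omega$ of $\cE(X)$ and its image $T\omega$ satisfy the same Picard-Fuchs equations.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By continuity we may shrink $S$. Choose a basis $\omega_0,\dots,\omega_d$ of $\cE(X)$ and a nowhere vanishing top form $ds$ on $S$. Put $\Omega=\omega_0\wedge ds$, and let
\[
\rho:X\dashrightarrow S\times\bA^d
\]
be given by the projection to $S$ and the functions $z_i=\omega_i/\omega_0$. Define $\Omega'$ and $\rho'$ in the same way from the $T\omega_i$. Apply Lemma~\ref{equi} to the images of $|\omega_0|_p$ and $|T\omega_0|_p$ for each $s\in S(\bQ_p)$, and integrate over $s$. We get $\rho_*|\Omega|_p=\rho'_*|\Omega'|_p$ for large $p$.

Let $Y$ and $Y'$ be the closures of the images of $\rho$ and $\rho'$. If $Y\not\subset Y'$, then $Y'(\bQ_p)$ is a null set for the first measure and carries the second, so both vanish. This is absurd, as $X(\bQ_p)\neq\emptyset$ for infinitely many $p$. By symmetry $Y=Y'$. The form $\Omega$ is regular on $X$, which is proper over $S$. So on no model does a pole of $\Omega$ dominate $S$, and likewise for $\Omega'$. We thus have algebraic measures $\mu,\mu'$ on $Y$.

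We check that $\mu$ is rigid. Suppose that $\rho_*|\Theta|_\bC\le C\mu_\bC$. Then $\Theta$ is square integrable over each compact subset of $S(\bC)$, so it is regular on $X_\bC$. Hence $\Theta=\sum c_i\,\omega_i\wedge ds$ with regular functions $c_i$ on $S_\bC$. In other words,
\[
\Theta=u\Omega,\qquad u=c_0+c_1z_1+\cdots+c_dz_d\in\bC(Y).
\]
Then $\rho_*|\Theta|_\bC=|u|_\bC\,\mu_\bC$, so $u$ is bounded and therefore constant.

Theorem~\ref{main} now gives $\dim X=\dim X'$ and $\mu'_\bC=c\mu_\bC$. Integrate $\varphi(s)|b_0+\sum b_iz_i|_\bC$ against both sides, where $b_i\in\bC$ and $\varphi$ is continuous with compact support. As $\varphi$ is arbitrary, we obtain (1) for $\omega=\sum b_i\omega_i$.

(2) Decompose the primitive cohomology in degree $n$ as in Theorem~\ref{deligne}(1). The sum of those summands that have a nonzero component of type $(n,0)$ contains $M(X)_\bC$. Each of them meets $M(X)_\bC$ and is irreducible, so it lies in $M(X)_\bC$. Thus $M(X)_\bC$ is a subvariation. The flat Hermitian form $Q$ given by cup product is therefore nondegenerate on it. Normalize $Q$ to be the Hodge metric on $\cE(X)$, and do the same for $X'$.

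By (1), $Q'(T\omega_i,T\omega_j)=c\,Q(\omega_i,\omega_j)$ for a local basis $\omega_i$. Holomorphic derivatives act on the first argument, and antiholomorphic ones on the second. So for all holomorphic differential operators $P$ and $R$,
\[
Q'(P\,T\omega_i,R\,T\omega_j)=c\,Q(P\omega_i,R\omega_j).
\]
By nondegeneracy, $\sum P_i\omega_i=0$ if and only if $\sum P_iT\omega_i=0$. Hence $\sum P_i\omega_i\mapsto\sum P_iT\omega_i$ is the required isomorphism. It is defined over $k$, since $T$ and the connections are.
\end{proof}

\begin{remark}
Suppose that the local system of $M(X)$ is irreducible, and that those of $M(X)$ and $M(X')$ are stable under complex conjugation. By Schur's lemma, the isomorphism in (2) multiplies the bilinear cup product by some $a\in k^\times$, and it is a scalar $\lambda$ times a real isomorphism. If the latter multiplies the cup product by $r\in\bR$, then $a=\lambda^2r$ and $c=\lambda\bar\lambda r$. So $c$ is the modulus of $a$. In particular, $c$ is rational when $k=\bQ$.
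\end{remark}

\section{Limits of the transfer principle}\label{sec:ex}

In this section $k=\bQ$.

\subsection{Rigidity cannot be omitted}
Let $C$ be the smooth projective curve of genus two given by $y^2=f(x)=x^5-x$. Put
\[
V_F(a)=\int_{C(F)}\Bigl|(x-a)\frac{dx}{y}\Bigr|_F .
\]
Let $S$ be the smooth quartic curve $a^4+a^3b+a^2b^2+ab^3+b^4=1$. On $S$ we have $f(a)=f(b)$.

\begin{prop}
For $p\ge7$ we have $V_p(a)=V_p(b)$ on $S(\bQ_p)$. The ratio $V_\bC(a)/V_\bC(b)$ is not constant on $S(\bC)$.
\end{prop}

\begin{proof}
We show that $V_p(a)$ depends only on $f(a)$. Let $\nu$ be the image of $|dx/y|_p$ on the $x$-line. Note that $a\in\bZ_p$ if and only if $f(a)\in\bZ_p$. In that case, $V_p(a)$ is a constant plus
\[
\int_{a+p\bZ_p}(|x-a|_p-1)\,d\nu(x).
\]
If $f(a)$ is a unit, then on this disc $\nu$ is $2|dx|_p$ or $0$, according as $f(a)$ is a square or not. Otherwise $f$ maps the disc isometrically onto $p\bZ_p$, and the integral is $\int_{p\bZ_p}(|y^2-f(a)|_p-1)|dy|_p$. In both cases it depends only on $f(a)$.

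Now let $|a|_p>1$. For $|x|_p>1$ put $u(x)=x^{-1}(1-x^{-4})^{-1/5}$, so that $u^5=1/f$. The function $z=1/(yu^2)$ identifies the residue disc of $C$ at infinity with $p\bZ_p$. There we have $u=z^2$, $|dx/y|_p=|z^2dz|_p$, and $|x-a|_p=|a|_p|z^2-u(a)|_p/|z|_p^2$. Hence
\[
V_p(a)=|a|_p\Bigl(\nu(\bZ_p)+\int_{p\bZ_p}|z^2-u(a)|_p\,|dz|_p\Bigr).
\]
The value $f(a)$ determines $|a|_p$, and it determines $u(a)$ up to a fifth root of unity in $\bQ_p$. Such a root is the square of a unit, so it does not change the integral.

Over $\bC$, the automorphism $(x,y)\mapsto(-x,iy)$ multiplies $dx/y$ by $i$ and $x\,dx/y$ by $-i$. These forms are therefore orthogonal, and $V_\bC(a)=\alpha|a|_\bC+\beta$ with $\alpha,\beta>0$. The ratio is less than $1$ at $(0,1)\in S$ and greater than $1$ at $(1,0)\in S$.
\end{proof}

\subsection{There is no transfer to $\bR$}
Let $E$ be the elliptic curve $y^2=x^3-x$, with the points $P=(-1,0)$ and $P'=(1,0)$ of order two. For $s\ne0,1$, let $E_s$ be the curve $y^2=x(x-1)(x-s)$, and put $A_s=E_s\times E$. Let $X_s$ be the quotient of $A_s\times E$ by the free involution $(a,e)\mapsto(-a,e+P)$. Define $X'_s$ in the same way with $P'$. The product of the three forms $dx/y$ descends to nowhere vanishing forms on these threefolds. Let $V_F(s)$ and $V'_F(s)$ be the resulting volumes.

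\begin{prop}
For odd $p$ we have $V_p=V'_p$. The functions $V_\bR$ and $V'_\bR$ are positive, and they are not proportional on any interval.
\end{prop}

\begin{proof}
The set $X_s(F)$ is the disjoint union of the images of the quadratic twists of the double cover, each of which maps two-to-one. So
\[
V_F(s)=\frac12\sum_{d\in F^\times/F^{\times2}}\vol A_s^d(F)\cdot\vol E_P^d(F).
\]
Here $A_s^d$ is the quadratic twist of $A_s$, and $E^d_P$ is a torsor under $E$. For $d\ne1$, its points are the $e\in E(F(\sqrt d))$ with conjugate $\bar e=e+P$. Its volume is $\vol E(F)$ if it has a point, and zero otherwise.

Let $p$ be odd, so that $E$ has good reduction. If $d$ is unramified, the torsor has a point by Lang's theorem and Hensel's lemma. If $d$ is ramified, then $e$ and $\bar e$ have the same reduction, whereas $P$ does not reduce to zero; so there is no point. The same holds for $P'$, and thus $V_p=V'_p$.

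Write $E(\bC)=\bC/(\bZ+i\bZ)$, compatibly with conjugation. Then $P=i/2$ and $P'=1/2$. The equation $\bar e=e+P$ is solvable, and $\bar e=e+P'$ is not. Therefore
\[
\frac{V_\bR(s)}{V'_\bR(s)}=1+\frac{\vol A_s^{-1}(\bR)}{\vol A_s(\bR)}=1+\frac{\omega_2(s)}{\omega_1(s)},
\]
where $\bZ\omega_1+i\bZ\omega_2$, with $\omega_1,\omega_2>0$, is the period lattice of $E_s$. This ratio is constant on no interval, since the same is true of the $j$-invariant of $E_s$.
\end{proof}

In particular, this $p$-adic identity satisfies the hypothesis of Theorem~\ref{hodge} but does not come from a birational change of variables over $\bQ$.

\subsection{There is no transfer from $\bC$ to $\bQ_p$}
Consider the two families of elliptic curves
\[
y^2=x(x^2+x+s),\qquad y^2=x(x^2-2x+1-4s),
\]
each with the form $dx/y$. They are related by an isogeny of degree two that preserves this form up to sign. So they have the same Picard-Fuchs equation, and $V_\bC=2V'_\bC$. Their discriminants are $16s^2(1-4s)$ and $256s(1-4s)^2$. Let $p$ be odd. If $s\in\bZ_p$ and $s(1-4s)$ is a unit, the reductions are isogenous and $V_p(s)=V'_p(s)$. At $s=p$ the reductions are split multiplicative, of types $I_2$ and $I_1$, and $V_p(s)=2V'_p(s)$. Thus the $p$-adic volumes are not proportional.

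\section{Additive characters and integrals over tori}

\subsection{Admissible maps}
Let $U=\bG_m^N$ with $N\ge1$, and let $\Omega=d\log x_1\wedge\cdots\wedge d\log x_N$. On every smooth model of $U$, the poles of $\Omega$ are simple. A morphism $\rho:U\to Z$ to a variety is \emph{admissible} if $\rho_*|\Omega|_\bC$ is finite on compact subsets of $Z(\bC)$.

\begin{lemma}\label{newton}
Let $f=(f_1,\dots,f_r)$ be Laurent polynomials such that $0$ is interior to the convex hull of all their exponents. Then $f_*|\Omega|_F$ is a locally finite, tempered measure on $F^r$. In particular, $f:U\to\bA^r$ is admissible.
\end{lemma}

\begin{proof}
Take a smooth projective model of $U$ on which $f$ is a morphism to $\bP^r$. Let $E$ be a pole of $\Omega$. Some $\ord_Ex_j$ is nonzero. After a monomial change of coordinates, we have $\ord_Ex_1>0$ and $\ord_Ex_j=0$ for $j>1$. The residue of $\Omega$ is nonzero, so $x_2,\dots,x_N$ are algebraically independent on $E$. The order of a Laurent polynomial along $E$ is then $\ord_Ex_1$ times the least exponent of $x_1$ in it. By hypothesis this is negative for some $f_i$. So every pole maps to the hyperplane at infinity, and $(1+\sum|f_i|_F)^{-1}|\Omega|_F$ has bounded density on the model.
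\end{proof}

\subsection{The transfer principle for tori}
Let $U'=\bG_m^{N'}$, with invariant form $\Omega'$.

\begin{thm}\label{tori}
Let $\rho:U\to Z$ and $\rho':U'\to Z$ be admissible.
\begin{enumerate}
\item Suppose that for large $p$, the fibers of $\rho$ and $\rho'$ over each $\bF_p$-point of $Z$ have the same number of $\bF_p$-points. Then $N=N'$, and $\rho'_*|\Omega'|_\bC=c\,\rho_*|\Omega|_\bC$ for a constant $c>0$.
\item Suppose that $\rho_*|\Omega|_p=\rho'_*|\Omega'|_p$ for large $p$. Then $N=N'$ and $\rho'_*|\Omega'|_\bC=\rho_*|\Omega|_\bC$.
\end{enumerate}
\end{thm}

\begin{proof}
The two images have the same closure $Y$ in $Z$. In case (2) this follows as in Theorem~\ref{hodge}. In case (1), a closed point of one torus whose image avoids the closure of the other image would contradict the hypothesis, after reduction at a large prime of degree one. By admissibility, no pole of $\Omega$ or $\Omega'$ dominates $Y$. So we have algebraic measures $\mu,\mu'$ on $Y$.

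We claim that $N=N'$ and that $\mu'_\bC=\rho_*|\Theta|_\bC$ for some rational top form $\Theta$ on $U_\bC$. In case (2) this is Proposition~\ref{theta}. In case (1), choose a smooth projective compactification of $U$, with normal crossings boundary $\bigcup B_i$, that maps to a compactification of $Y$. Over a dense open subset of $Y$, each $B_I$ is empty or smooth and projective of relative dimension $n-|I|$, where $n=N-\dim Y$. There
\[
\#U_{\bar y}(\bF_p)=\sum_I(-1)^{|I|}\#B_{I,\bar y}(\bF_p).
\]
Do the same for $U'$, and apply Lemma~\ref{cheb} in weight $w=\max(n,n')$. The terms with $I\ne\emptyset$ have relative dimension less than $w$, so they have no component of type $(w,0)$. Corollary~\ref{top} gives the claim, as in Proposition~\ref{theta}.

Next we identify $\Theta$. Take a smooth projective model $\bar Y$ of $Y$, and smooth projective models $\pi:X\to\bar Y$ and $\pi':X'\to\bar Y$ of the two tori. Choose an effective divisor $\Delta$ on $\bar Y$ that contains the images of all poles of $\Omega$ and $\Omega'$. After blowing up, $\pi^*\Delta$, $\dv\Omega$ and the $\dv x_j$ are supported on a normal crossings divisor $B$, and likewise on $X'$. The poles still lie over $\Delta$. Let $\delta_F$ be the norm of the canonical section of $\mathcal O(\Delta)$ for a continuous metric, so that locally $\delta_F$ is a positive continuous function times $|t|_F$, where $t$ is an equation of $\Delta$. The integrals
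\[
\zeta_F(\sigma)=\int\delta_F^\sigma\,d\mu_F,\qquad\zeta'_F(\sigma)=\int\delta_F^\sigma\,d\mu'_F
\]
are finite for all $\sigma>0$, because the poles are simple.

Since $\rho'$ is admissible, $\Theta$ is square integrable on compact subsets of $U(\bC)$. So $\Theta=g\Omega$ for a Laurent polynomial $g$. Moreover $\int(\delta_\bC\circ\pi)^\sigma|\Theta|_\bC=\zeta'_\bC(\sigma)$ is finite for all $\sigma>0$, so $\Theta$ has at most simple poles on every model. Applied to the divisors $x_j=0$ and $x_j=\infty$, this shows that $g$ is constant. Hence $\mu'_\bC=c\mu_\bC$, which proves (1).

It remains to show that $c=1$ in case (2). We compute the leading term of $\zeta_F$ at $\sigma=0$, by the method of \cite{CT}. Let $\cP$ be the finite set of geometric points of $X$ at which $N$ poles of $\Omega$ meet. Enlarge $k$ so that these points and the components of $B$ are rational, and likewise for $X'$.

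At a point lying on $N$ components $z_i=0$ of $B$, each $x_j$ is a unit times $\prod_iz_i^{a_{ij}}$. Thus
\[
\Omega=(\det(a_{ij})+O(z))\,d\log z_1\wedge\cdots\wedge d\log z_N,
\]
and the point lies in $\cP$ exactly when the determinant is nonzero. In that case the determinant is $\pm1$. Indeed, the lexicographic valuation attached to $z_1,\dots,z_N$ has value group $\bZ^N$. It takes distinct values on distinct monomials in the $x_j$, so the values of the $x_j$ generate that group. Also, $\cP$ is not empty. To see this, take a monomial valuation for which the values of the $x_j$ are linearly independent over $\bQ$. They are integral combinations of the values of the equations of the components of $B$ through its center. So there are $N$ such components, and the determinant is nonzero.

As $\sigma\to0^+$, the measure $\sigma|z|_F^{\sigma m+e}|dz|_F$ tends weakly to zero if $e\ge0$ and $m\ge0$. If $e=-1$ and $m\ge1$, it tends to $\gamma_F/m$ times the point mass at $0$, where $\gamma_\bC=\pi$ and $\gamma_p=(1-p^{-1})/\log p$. A partition of unity on $X(F)$ therefore gives
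\[
\lim_{\sigma\to0^+}\sigma^N\zeta_F(\sigma)=\gamma_F^N\,\Lambda,\qquad
\Lambda=\sum_{x\in\cP}\ \prod_{B_i\ni x}\frac1{\ord_{B_i}\pi^*\Delta}>0,
\]
where the $B_i$ are the components of $B$. The number $\Lambda$ is the same for $F=\bC$ and $F=\bQ_p$. Define $\Lambda'$ in the same way. The equality $\zeta_p=\zeta'_p$ gives $\Lambda'=\Lambda$, and $\zeta'_\bC=c\,\zeta_\bC$ gives $\Lambda'=c\Lambda$. Hence $c=1$.
\end{proof}

\subsection{Exponential integrals}
Let $f$ be as in Lemma~\ref{newton}, and fix a nontrivial additive character $\psi$ of each field. The integral
\[
I_F(f,\lambda)=\int_{(F^\times)^N}\psi\Bigl(\sum_i\lambda_if_i(x)\Bigr)\,|\Omega|_F
\]
is defined as a distribution in $\lambda\in F^r$, namely the Fourier transform of $f_*|\Omega|_F$. Over $\bF_p$ we use the same notation for the sum over $(\bF_p^\times)^N$. Kloosterman sums and their Bessel analogues are the case $f=(x,x^{-1})$. Fourier inversion and Theorem~\ref{tori} give the following.

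\begin{cor}\label{exp}
Let $f$ and $f'$ be $r$-tuples of Laurent polynomials over $k$, in $N$ and $N'$ variables, satisfying the hypothesis of Lemma~\ref{newton}.
\begin{enumerate}
\item If $I_{\bF_p}(f,\cdot)=I_{\bF_p}(f',\cdot)$ for large $p$, then $N=N'$ and $I_\bC(f',\cdot)=c\,I_\bC(f,\cdot)$ for a constant $c>0$.
\item If $I_{\bQ_p}(f,\cdot)=I_{\bQ_p}(f',\cdot)$ for large $p$, then $N=N'$ and $I_\bC(f',\cdot)=I_\bC(f,\cdot)$.
\end{enumerate}
\end{cor}

Since the conclusion is an identity of measures, it also applies to every absolutely convergent integral of a function of $f_1,\dots,f_r$, such as a product of additive and multiplicative characters.

\end{document}
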